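\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{\widetilde{X}}

\title{The Sandglass Conjecture for Products of Long Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pair $(\A,\B)$ of subsets of a lattice is recovering if, for $X\in\A$ and $Y\in\B$, the join $X\vee Y$ determines $X$ and the meet $X\wedge Y$ determines $Y$. Ahlswede and Simonyi conjectured in 1994 that, in a product of $n$ chains, $|\A||\B|$ is maximised by the elements above and the elements below a single point, and they proved this for $n=2$. We prove the conjecture, and determine the extremal pairs, whenever the length of each chain is at least polylogarithmic in the height of the lattice. In particular, it holds in $\{1,\dots,m\}^n$ for $m$ large and $n\le\exp(m^c)$, where $c>0$ is absolute. For all larger $n$ we obtain the bound $(\lfloor (m+1)^2/4\rfloor+\exp(-m^c))^n$, whose base exceeds the conjectured one only by $\exp(-m^c)$.
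\end{abstract}

\section{Introduction}

Recovering pairs were first considered by Simonyi for set systems, and then by Ahlswede and Simonyi \cite{AS} in general lattices. A pair $(\A,\B)$ of subsets of a lattice is \textit{recovering} if, for all $X,X'\in\A$ and $Y,Y'\in\B$,
\begin{equation}\label{rec}
X\vee Y=X'\vee Y'\implies X=X'\qquad\text{and}\qquad X\wedge Y=X'\wedge Y'\implies Y=Y'.
\end{equation}
It is \textit{cancellative} if the first implication holds when $Y=Y'$ and the second holds when $X=X'$. For the lattice of subsets of a set, complementing the members of $\A$ turns these into the definitions used in \cite{HK,Janzer}. Our lattice will be $[m_1]\times\dots\times[m_n]$, where $[m]=\{1,\dots,m\}$, so that $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.\bigskip

Any point $c$ gives a recovering pair $\A=\{X: X\ge c\}$, $\B=\{Y:Y\le c\}$, which we call a \textit{sandglass}. For the best choice of $c$,
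\[
|\A||\B|=\prod_{i=1}^n\sigma(m_i),\qquad\text{where }\sigma(m)=\left\lfloor (m+1)^2/4\right\rfloor .
\]
The \textit{sandglass conjecture} \cite{AS} says that no recovering pair does better. Ahlswede and Simonyi proved it for $n=2$. We know of no published proof even for products of three long chains.\bigskip

Later work has concentrated on Simonyi's original case $m_1=\dots=m_n=2$, where the conjectured bound is $2^n$. Holzman and K\"orner \cite{HK} proved an upper bound of $2.3264^n$, and Janzer \cite{Janzer} one of $2.2682^n$, both for all cancellative pairs. Fang and Huang \cite{FH} recently reached $2.25^n$ (see also Chang \cite{Chang}), and a construction of Tolhuizen \cite{Tol} shows that this base is optimal for cancellative pairs. Bounds specific to recovering pairs were found by Solt\'esz \cite{Soltesz}, by Nair and Yazdanpanah \cite{NY} and by Mond, Souza and Versteegen \cite{MSV}. The best in the literature is Costa's $2.23949^n$ \cite{Costa}.\bigskip

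In this paper we prove the exact conjectured bound for long chains, and show that only sandglasses attain it. It is enough that every $m_i$ exceeds both an absolute constant and a fixed power of $\log(m_1+\dots+m_n)$; see Theorem \ref{main}. For $[m]^n$ with $m$ large, we get an absolute constant $c>0$ such that every recovering pair satisfies
\[
|\A||\B|\le\sigma(m)^n\quad\text{if }n\le e^{m^c},\qquad\qquad |\A||\B|\le\big(\sigma(m)+e^{-m^c}\big)^n\quad\text{for all }n.
\]
When $m$ is even, both statements are false for cancellative pairs (see Section 3). We do not prove the whole conjecture. In particular, Simonyi's original case remains open.\bigskip

We use several earlier ideas. Subadditivity of entropy, combined with an induction which fixes the most popular values in a coordinate, goes back to \cite{HK,Janzer}. Coupling $X$ and $Y$ so that they are conditionally independent is the main idea of \cite{FH}. Our coupling is different from theirs: it is built by successive reweightings, in the spirit of stochastic localisation \cite{Eldan}. The use of cancellativity to show that $X\vee Y$ must reveal information about $Y$ comes from \cite{MSV}, and was developed in \cite{Costa}.

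\section{Proof of the upper bound}

We first study weighted pairs, in which each coordinate is confined to a `window'. We show that a weighted recovering pair loses a definite amount for every window that is not centred at an integer, and for every entry lying on the wrong side of a centre. We then reduce the unweighted problem to this situation.\medskip

Families are non-empty and logarithms are natural. We write $H$ for entropy, $h$ for the binary entropy function, and $D(a\|w)$ for the relative entropy of two Bernoulli distributions. We will often use the inequality
\begin{equation}\label{gibbs}
H(W)+\E\log f(W)\le\log\sum_w f(w)\qquad(f\ge0),
\end{equation}
which is an equality when the law of $W$ is proportional to $f$. In particular, if we \textit{describe} $W$ using any probability distribution $f$, at a \textit{cost} of $-\log f(W)$, then $H(W)$ is at most the expected cost. Reversing all chains and exchanging $\A$ with $\B$ preserves our definitions, so every statement has a \textit{mirror} version.

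\subsection*{Windows and a coupling}

For real $z\in[1,m]$ define functions on $[m]$ by
\[
\chi_z(x)=\min\{1,(z+1-x)_+\},\qquad \psi_z(y)=\min\{1,(y+1-z)_+\}.
\]
These interpolate the indicators of $x\le z$ and of $y\ge z$, and their sums are $z$ and $m+1-z$. Let $\Lambda\ge 3$ and $[z-\Lambda,z+\Lambda]\subseteq[1,m]$. The \textit{window} with \textit{centre} $z$ and \textit{width} $\Lambda$ is the pair of weight functions
\[
s=\chi_{z+\Lambda-1},\qquad t=\psi_{z-\Lambda+1}.
\]
Given weights on all coordinates, put $s(\A)=\sum_{X\in\A}\prod_i s_i(X_i)$, and define $t(\B)$ similarly.

Let $(\A,\B)$ be cancellative, give each coordinate a window, and let $X\in\A$ and $Y\in\B$ be random elements of positive weight. Their \textit{deficit} is
\[
\Delta=\sum_i\E\log\frac{\Lambda_i^2}{s_i(X_i)t_i(Y_i)}-H(X)-H(Y).
\]
It depends only on the two marginal laws, so we may couple $X$ and $Y$ as we wish.

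We go through the coordinates in a fixed order, keeping a current law for $X$ and one for $Y$. Suppose we have reached coordinate $i$. We omit the index $i$ where possible. Let $P$ and $Q$ be the current laws of $X_i$ and $Y_i$. As $\theta$ runs through $[z-\Lambda+1,z+\Lambda-1]$, the quantities $\E_P(\chi_\theta/s)$ and $\E_Q(\psi_\theta/t)$ vary continuously in $[0,1]$. The second is $1$ at the left end and the first is $1$ at the right end. Choose $\theta$ at which they have a common value $\pi$, and put
\[
P^\circ=P\cdot(1-\chi_\theta/s),\qquad Q^\circ=Q\cdot(1-\psi_\theta/t).
\]
Now make the following random choice.
\begin{enumerate}
\item With probability $\pi$ the coordinate is \textit{open}. We multiply the current law of $X$ by $\chi_\theta(X_i)/(\pi s(X_i))$ and that of $Y$ by $\psi_\theta(Y_i)/(\pi t(Y_i))$.
\item With probability $P^\circ(x)Q^\circ(y)/(1-\pi)$ it is \textit{closed with values $x,y$}. We condition the current laws on $X_i=x$ and on $Y_i=y$.
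\end{enumerate}
Let $\HH$ be the history of all these choices. At the end, sample $X$ and $Y$ independently from the final laws. Both sequences of laws are martingales. Hence $X$ and $Y$ have their original distributions, the current laws are their conditional laws given the history so far, and $X,Y$ are independent given $\HH$.

Let $o$ be the indicator that the coordinate is open, and write
\[
k=\lfloor\theta\rfloor,\quad w=\theta-k,\quad u=1-w,\quad a=\PP(X_i=k+1\mid\HH),\quad b=\PP(Y_i=k\mid\HH).
\]
On an open coordinate $X_i\le k+1$ and $Y_i\ge k$. On a closed one $Y_i\le k<X_i$. Define $G=G'+G''$ and $R$ by
\begin{gather*}
G'=\pi\log(\Lambda\pi)+\sum_xP^\circ(x)\log\frac{\Lambda P(x)}{s(x)},\qquad
G''=\pi\log(\Lambda\pi)+\sum_yQ^\circ(y)\log\frac{\Lambda Q(y)}{t(y)},\\
R=-o\,\big(bh(a)+ah(b)+a\log w+b\log u\big).
\end{gather*}

\begin{proposition}\label{identity}
If $I$ is an initial segment of the order, with history $\HH_I$, then
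\begin{equation}\label{chain}
H(X)+\sum_{i\in I}\E\log\frac{s_i(X_i)}{\Lambda_i}=H(X\mid\HH_I)+\sum_{i\in I}\E(o_ia_i\log w_i-G_i'),
\end{equation}
and the same holds with $Y,t,b,u,G''$ in place of $X,s,a,w,G'$. Moreover,
\begin{equation}\label{split}
\Delta=\sum_i\E(G_i+R_i)+\Big[\sum_i\E\, o_ib_ih(a_i)-H(X\mid\HH)\Big]+\Big[\sum_i\E\, o_ia_ih(b_i)-H(Y\mid\HH)\Big],
\end{equation}
where $G_i$, $R_i$ and both brackets are non-negative. Hence $s(\A)t(\B)\le\prod_i\Lambda_i^2$.
\end{proposition}

\begin{proof}
The difference $H(X)-H(X\mid\HH_I)$ is the expected logarithm of the product of the factors by which the probability of $X$ has been multiplied. These factors are $\chi_\theta(X_i)/(\pi s(X_i))$ on open coordinates and $1/P(X_i)$ on closed ones. This gives (\ref{chain}), and (\ref{split}) follows.

By cancellativity and subadditivity,
\[
H(X\mid\HH)=H(X\vee Y\mid Y,\HH)\le\sum_iH(X_i\vee Y_i\mid Y_i,\HH)=\sum_i\E\, o_ib_ih(a_i),
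\]
and similarly for $Y$. If $w=0$ then $R=0$. Otherwise, expanding the right-hand side shows that
\begin{equation}\label{R}
R=o\,\big(bD(a\|w)+aD(b\|u)\big)\ge0.
\end{equation}
Finally, $G$ is the relative entropy of the first of the vectors
\begin{equation}\label{vectors}
(\pi,\pi,P^\circ,Q^\circ)\qquad\text{and}\qquad \Lambda^{-1}(1,1,s-\chi_\theta,t-\psi_\theta)
\end{equation}
with respect to the second. Both have sum $2$, so $G\ge0$. Thus $\Delta\ge0$, and the equality case of (\ref{gibbs}) gives the last assertion.
\end{proof}

By Pinsker's inequality, the vectors (\ref{vectors}) are at $L^1$-distance at most $2\sqrt G$. As $P^\circ$ and $Q^\circ$ have equal sums, it follows that
\begin{equation}\label{pinsker}
|\pi-1/\Lambda|\le\sqrt G,\qquad |\theta-z|\le\Lambda\sqrt G.
\end{equation}

From now on $\ell$ is a sufficiently large real number, all $m_i$ are at most $e^\ell$, and
\[
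\xi_0=\ell^{-8},\qquad \Lambda=\ell^{18},\qquad \eta=ne^{-\ell}.
\]
Constants in $O(\cdot)$ are absolute. The letter $K$ denotes a power of $\ell$ with an absolute exponent, which may change from line to line. If $W$ is a random list of values in some of the coordinates, then (\ref{gibbs}), with weight $e^{-2\ell}$ for each entry, gives
\begin{equation}\label{sparse}
H(W)\le2\ell\,\E(\text{number of entries of }W)+\eta.
\end{equation}

Let $c_i$ be an integer nearest to $z_i$, and let $\xi_i=|z_i-c_i|$. We use only two kinds of window. A \textit{narrow} window has width $3$ and $\xi_i\le\xi_0$. A \textit{wide} window has width $\Lambda$ and $\xi_i>\xi_0$. Let $n_0$ be the number of wide coordinates. These come first in the order, and $\HH_0$ is their history. For wide $i$ put $p_i=z_i-\lfloor z_i\rfloor$ and $q_i=1-p_i$. On a narrow coordinate, an entry $X_i<c_i$ or $Y_i>c_i$ is called \textit{stray}. Let $N_X$ and $N_Y$ be the expected numbers of stray entries of $X$ and of $Y$, and let $N=N_X+N_Y$.

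Write $\delta_i^2=\E(G_i+R_i)$, so that $\sum_i\delta_i^2\le\Delta$ and $\sum_{i\text{ wide}}\delta_i\le\sqrt{n_0\Delta}$. The following consequences of (\ref{R}) and (\ref{pinsker}) are proved in the Appendix.

\begin{lemma}\label{estimates}
(i) Let $i$ be narrow and let $\varepsilon>0$. If an event $F$ is independent of $(\HH,Y)$ given $(X,\HH_0)$, then
\[
\PP(F,\ X_i\le c_i,\ Y_i<c_i)\le\varepsilon\,\PP(F)+O(\delta_i^2+\xi_i^2)/\varepsilon .
\]
(ii) We have $\sum_{i\text{ narrow}}\xi_i^2=O(\Delta+\xi_0N)$.\\
(iii) For wide $i$ we have $\E\big(|\pi_i-1/\Lambda|+|\theta_i-z_i|+o_i|a_i-p_i|+o_i|b_i-q_i|\big)\le K\delta_i$.
\end{lemma}

Call a wide coordinate \textit{good} if $|\theta_i-z_i|\le\xi_0/2$. Then $k_i=\lfloor z_i\rfloor$ and $u_i,w_i\ge\xi_0/2$. By (iii), it is good with probability at least $1-K\delta_i$. In the expectations below, (iii) lets us replace $\pi,a,w,b,u$ by $1/\Lambda,p,p,q,q$ at a cost of $K\delta_i$. Here we use $p,q\ge\xi_0$, which gives, for example, $|h(a)-h(p)|\le K|a-p|$.

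\subsection*{Wide windows}

Let $r_i$ be the largest element with $s_i(r_i)>0$. We first check that $Y_i$ rarely reaches it.

\begin{lemma}\label{tail}
If $(\A,\B)$ is cancellative and all windows are wide, then $\sum_i\PP(Y_i\ge r_i)\le2\Delta+3n/\Lambda^2$.
\end{lemma}

\begin{proof}
For a set $I$ of coordinates, let $t^I$ be obtained from $t$ by doubling $t_i(y)$ for $i\in I$ and $y\ge r_i$. We show by induction on $|I|$ that
\[
s(\A)t^I(\B)\le\Lambda^{2n}(1-\Lambda^{-2})^{-|I|}.
\]
For $I=\emptyset$ this is Proposition \ref{identity}. Take $i\in I$, and let $f$ be the proportion of $t^I(\B)$ coming from elements with $Y_i\ge r_i$. If $f\le2/\Lambda^2$, then removing $i$ from $I$ multiplies $t^I(\B)$ by at least $1-\Lambda^{-2}$. Otherwise keep only the elements with $X_i\le r_i$ and $Y_i\ge r_i$. For these, $X_i\vee Y_i=Y_i$ and $X_i\wedge Y_i=X_i$. So deleting coordinate $i$ is injective on both families and leaves a cancellative pair. The product of the weights is multiplied by at least $f/2\ge\Lambda^{-2}$. In both cases the induction hypothesis applies.

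Taking $I=[n]$ and using (\ref{gibbs}), we get $\log2\cdot\sum_i\PP(Y_i\ge r_i)\le\Delta+2n/\Lambda^2$.
\end{proof}

The next proposition is the only place where we need more than cancellativity.

\begin{proposition}\label{wide}
If $(\A,\B)$ is recovering and all windows are wide, then $n\le K\Delta$.
\end{proposition}

\begin{proof}
Let $Z=X\vee Y$ in our coupling. As $Z$ determines $X$, we have $H(X)+H(Z\mid X)=H(Z)$. We estimate the three terms, writing $\mathcal E$ for an error of at most $K(\Delta+\sqrt{n\Delta})$.

The log-sum inequality and (\ref{pinsker}) give $G''\ge-\log(1+(\theta-z)/\Lambda)\ge-\sqrt G$, so $G'\le G+\sqrt G$. Also $oa\log w\ge-R-2$, which we use when the coordinate is not good. The first bracket in (\ref{split}) is at most $\Delta$, so (\ref{chain}) gives
\begin{equation}\label{w1}
H(X)+\sum_i\E\log\frac{s_i(X_i)}{\Lambda}\ge\frac1\Lambda\sum_i\big(q_ih(p_i)+p_i\log p_i\big)-\mathcal E.
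\end{equation}

Given $\HH$, let $X^*$ be a copy of $X$ independent of $(X,Y)$. Let $I$ and $I^*$ be the sets of open coordinates where $X_i=k_i+1$ and where $X_i^*=k_i+1$, respectively. Let $B_i$ be the indicator of $Y_i=k_i$, and condition on $(\HH,X,X^*)$. The bits $(B_i)_{i\in I^*}$ determine $X^*\wedge Y$, and hence $Y$. Those with $i\notin I$ can be read off from $Z$. Therefore
\[
H(Y\mid\HH)\le H(Z\mid X)+\E\sum_{i\in I\cap I^*}h(b_i)=H(Z\mid X)+\sum_i\E\, o_ia_i^2h(b_i).
\]
The second bracket in (\ref{split}) is at most $\Delta$, so
\begin{equation}\label{w2}
H(Z\mid X)\ge\sum_i\E\, o_ia_i(1-a_i)h(b_i)-\Delta\ge\frac1\Lambda\sum_ip_iq_ih(p_i)-\mathcal E.
\end{equation}

Now apply (\ref{gibbs}) to $Z_i$ with
\[
f(j)=s(j)\mathbf 1[j>\lfloor z\rfloor]+q^2\,\mathbf 1[j=\lfloor z\rfloor]+e^{-2\ell},
\]
whose sum is at most $\Lambda-pq+e^{-\ell}$. The quantity $\log(s(X_i)/f(Z_i))$ is always at most $2\ell$. Suppose that the coordinate is good and $Y_i<r_i$. Then this quantity is at most $0$, unless the coordinate is open and $Z_i=k$. That event has probability $o(1-a)b$ given $\HH$, and on it the quantity is at most $-2\log q$. Summing over $i$ and using Lemma \ref{tail}, we obtain
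\begin{equation}\label{w3}
H(Z)+\sum_i\E\log\frac{s_i(X_i)}{\Lambda}\le-\frac1\Lambda\sum_i(p_iq_i+2q_i^2\log q_i)+\frac{6\ell n}{\Lambda^2}+\eta+\mathcal E.
\end{equation}

For $p+q=1$, the inequality $-\log x\le(1/x-x)/2$ on $(0,1]$ gives
\[
qh(p)+p\log p+pqh(p)+pq+2q^2\log q=pq+p^3\log p+q^3\log q\ge p^2q^2.
\]
So (\ref{w1})--(\ref{w3}) imply $n\xi_0^2/(4\Lambda)\le6\ell n/\Lambda^2+\eta+\mathcal E$. The left-hand side is $n\ell^{-34}/4$, while the first two terms on the right are $O(n\ell^{-35})$. Hence $n\le K(\Delta+\sqrt{n\Delta})$, and the result follows.
\end{proof}

\subsection*{Narrow windows}

We return to a cancellative pair with windows of both kinds, and show that stray entries are costly. A stray entry $Y_i>c_i$ erases the difference between $X_i=c_i$ and $X_i=c_i+1$, which should force some redundancy in $\A$. However, the stray entries of $X$ might carry the erased information. We will perturb $X$ while keeping nearly all of its stray entries hidden under $Y$.

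For narrow $i$, let $\lambda_i=\sum_{x\ge c_i}s_i(x)=3+z_i-c_i$. Put
\[
\Gamma_X=H(X\mid\HH_0)+\sum_{i\text{ narrow}}\E\log\frac{s_i(X_i)}{\lambda_i}-\frac1\Lambda\sum_{i\text{ wide}}q_ih(p_i).
\]
The mirror quantity $\Gamma_Y$ has $6-\lambda_i$ in place of $\lambda_i$ and $p_ih(p_i)$ in place of $q_ih(p_i)$. Apply (\ref{chain}) and its analogue for $Y$ to the wide coordinates. Since $G_i\ge0$ and $\lambda_i(6-\lambda_i)\le9$, we get
\begin{equation}\label{gammalower}
\Gamma_X+\Gamma_Y\ge-\Delta-\sum_{i\text{ wide}}\Big(\E\, o_i(a_i\log w_i+b_i\log u_i)+\frac{h(p_i)}\Lambda\Big)\ge-\Delta-K\sqrt{n_0\Delta}.
\end{equation}

We say that a random variable is \textit{generated from} $W$ if it is a function of $W$ and of new independent randomness. Let $\tau=e^{-30}$.

\begin{lemma}\label{perturb}
Let $\tX\in\A$ and a set $U$ of narrow coordinates be generated from $(X,\HH_0)$. Suppose that $(\tX,\HH_0)$ has the same law as $(X,\HH_0)$ and is independent of $U$. Let $T\subseteq U$ be determined by $\HH_0$, $U$ and the values $\tX_i\vee c_i$ for narrow $i\notin U$. Call $i\in U$ \textit{eligible} if $\tX_i=c_i$, or if $\tX_i<c_i$ and $i\in T$. Let $J$ be the set of eligible $i$ with $Y_i>c_i$. Then there is an $X'$, generated from $(\tX,\HH_0,U)$ and with the same law as $X$, such that
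\begin{align*}
\Gamma_X\le{}&-30\tau\,\E|J|+2\tau\,\E|\{i\in U:\tX_i<c_i\}|+2\tau\,\E|\{i\in T:\tX_i\le c_i\}|\\
&+2\ell\,\E|M|+\eta+K\sqrt{n_0\Delta},
\end{align*}
where $M$ is the set of narrow $i$ with $X'_i<c_i$, $\tX_i\le c_i$ and $Y_i<c_i$.
\end{lemma}

\begin{proof}
Define a vector $V$ on the narrow coordinates. Start with $V_i=\tX_i\vee c_i$, and raise each eligible coordinate from $c_i$ to $c_i+1$ independently with probability $\tau$. Let $X'$ be a new sample from the conditional law of $\tX$ given $S=(\HH_0,U,V)$. Then $(X',S)$ has the same law as $(\tX,S)$. Note that $S$ determines $T$, and that $s_i(x)=1$ for $x\le c_i+1$.

Let $f_i(v)=s_i(v)/\lambda_i$ for $v\ge c_i$, except that for $i\in U$ we take $f_i(c_i)=(1-\tau)/\lambda_i$ and $f_i(c_i+1)=(1+\tau)/\lambda_i$. If $i\in U$ and $V_i=c_i+1$, let
\[
g_i(x)=\log\frac{1+\tau}{\tau}\quad(x\le c_i),\qquad g_i(c_i+1)=\log(1+\tau).
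\]
In all other cases let $g_i=0$. Checking each possibility for $(\tX_i,V_i)$ shows that
\[
\log\frac{\PP(V_i\mid\tX,\HH_0,U)}{f_i(V_i)}+g_i(\tX_i)=\log\frac{\lambda_i}{s_i(\tX_i)}+\mathbf 1[i\in U\setminus T,\ \tX_i<c_i]\log\frac1{1-\tau}.
\]
By (\ref{gibbs}), the mutual information of $\tX$ and $V$ given $(\HH_0,U)$ is at most the expected sum over $i$ of the first term on the left. Therefore
\begin{equation}\label{p1}
H(X\mid\HH_0)+\sum_{i\text{ narrow}}\E\log\frac{s_i(X_i)}{\lambda_i}\le H(X'\mid S)-\sum_{i\text{ narrow}}\E g_i(X_i')+2\tau\,\E|\{i\in U:\tX_i<c_i\}|.
\end{equation}

Let $\W$ consist of $\HH_0,U,\tX,Y$ and the $V_i$ with $i\notin J$. Given $\W$, the entries of $V_J=(V_i)_{i\in J}$ are independent coin tosses. By cancellativity, $\W$ and $X'\vee Y$ determine $X'$. So
\[
h(\tau)\E|J|+H(X'\mid S)=H(V_J,X'\mid\W)=H(X'\vee Y\mid\W)+H(V_J\mid X',\W).
\]
If $X'_i=c_i+1$, then $V_i=c_i+1$ is forced. Describing the other entries of $V_J$ with probabilities $\tau$ and $1-\tau$, we obtain
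\begin{equation}\label{p2}
H(X'\mid S)\le H(X'\vee Y\mid\W)-30\,\E|\{i\in J:X_i'=c_i+1\}|.
\end{equation}

Given $\W$, we now describe $X'\vee Y$ in four stages. Nothing is needed for $i\in J$, since there $X'_i\le c_i+1\le Y_i$.
\begin{enumerate}
\item For narrow $i\notin J$, describe $X_i'\vee c_i$. As $V_i$ is known, this costs $g_i(X_i')$.
\item For $i\in T\setminus J$ with $X_i'\le c_i$ and $V_i=c_i+1$, describe $X_i'\vee Y_i$. As $Y_i\ge c_i-3$, this costs at most $\log 4<2$. The expected number of such $i$ is at most $\tau\,\E|\{i\in T:\tX_i\le c_i\}|$.
\item A narrow coordinate of $X'\vee Y$ not dealt with in stage 2 equals $X_i'\vee c_i\vee Y_i$, unless $X_i'<c_i$ and $Y_i<c_i$. In that case $V_i=c_i$, so $i\in M$. We list the values of $X'$ on $M$. By (\ref{sparse}), this has entropy at most $2\ell\,\E|M|+\eta$.
\item On a wide coordinate, $X_i'\vee Y_i$ is known unless $i$ is open and $Y_i=k_i$. In that case we say whether $X'_i=k_i+1$, using probabilities $p_i$ and $q_i$. Given $\HH$, the event $Y_i=k_i$ has probability $b_i$ and is independent of $X'$. Replace $b_i$ by $q_i$, and then use that $(X',\HH_0)$ has the law of $(X,\HH_0)$. By Lemma \ref{estimates}(iii), the expected cost is at most $q_ih(p_i)/\Lambda+K\delta_i$.
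\end{enumerate}
Substitute these bounds into (\ref{p2}) and (\ref{p1}). The terms $g_i(X_i')$ with $i\notin J$ cancel. Each $i\in J$ contributes $-g_i(X_i')-30\cdot\mathbf 1[X_i'=c_i+1]$. This is never positive, and it is at most $-30$ when $V_i=c_i+1$, which has conditional probability $\tau$. The lemma follows.
\end{proof}

The obvious choice $\tX=X$, $T=\emptyset$ gives nothing if the stray entries of $X$ and $Y$ occupy the same coordinates. We get round this by separating the positions where a stray entry of $X$ can be predicted from those where it cannot.

\begin{proposition}\label{stray}
For a cancellative pair with narrow and wide windows, $N\le K(\Delta+\sqrt{n_0\Delta}+\eta)$.
\end{proposition}

\begin{proof}
Let $\rho=\ell^{-2}$ and $\varepsilon=\ell^{-4}$, and write $\mathcal E$ for an error of at most $K(\Delta+\sqrt{n_0\Delta}+\eta)$. All indices in this proof are narrow. By Lemma \ref{estimates}(i) and (ii), if $X'$ is generated from $(X,\HH_0)$ and has the law of $X$, then
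\begin{equation}\label{covered}
\sum_i\PP(X_i'<c_i,\ X_i\le c_i,\ Y_i<c_i)\le\varepsilon N+O(\Delta+\xi_0N)/\varepsilon\le O(\ell^{-4}N)+\mathcal E.
\end{equation}

Let $U_0$ contain each narrow coordinate with probability $\rho$, independently of everything else. Put
\[
\varphi_i=\PP\big(X_i<c_i\ \big|\ X_i\le c_i,\ \HH_0,\ U_0\setminus\{i\},\ (X_j\vee c_j)_{j\notin U_0\cup\{i\}}\big),
\]
with $\varphi_i=0$ if the condition has probability zero, and let $T_0=\{i:\varphi_i\ge1/2\}$. The event $i\in U_0$ is independent of $(X,Y,\varphi_i)$. Define
\[
N_1=\sum_i\PP(i\in T_0,\ X_i\le c_i<Y_i),\qquad N_2=\sum_i\PP(i\notin T_0,\ X_i\le c_i<Y_i).
\]
The mirror version of (\ref{covered}), with $Y'=Y$, gives
\begin{equation}\label{s0}
N_Y\le N_1+N_2+O(\ell^{-4}N)+\mathcal E.
\end{equation}

First apply Lemma \ref{perturb} with $\tX=X$, $U=U_0$ and $T=T_0\cap U_0$. Then $\E|J|\ge\rho N_1$. The next two expectations in the lemma are at most $\rho N_X$ and $2\rho N_X$, the latter by the definition of $T_0$. We bound $\E|M|$ by (\ref{covered}), and get
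\begin{equation}\label{s1}
\Gamma_X\le\rho\tau(6N_X-30N_1)+O(\ell^{-3}N)+\mathcal E.
\end{equation}

Next let $\tX$ be a new sample from the conditional law of $X$ given $\HH_0$, $U_0$ and $(X_j\vee c_j)_{j\notin U_0}$. Apply Lemma \ref{perturb} with $U$ the set of all narrow coordinates and $T=\emptyset$. If $i\notin U_0\cup T_0$ and $X_i\le c_i$, then $\tX_i=c_i$ with probability $1-\varphi_i\ge1/2$, whatever $Y$ is. So $\E|J|\ge(1-\rho)N_2/2\ge N_2/3$. The pair $(\tX,\HH_0)$ is independent of $U_0$, hence so is $X'$, and therefore $\E|M\cap U_0|\le\rho N$. Every $i\in M\setminus U_0$ has $X_i\le c_i$, so these coordinates are counted in (\ref{covered}). Thus
\begin{equation}\label{s2}
\Gamma_X\le\tau(2N_X-10N_2)+O(\ell^{-1}N)+\mathcal E.
\end{equation}

Let $N_1',N_2'$ be the mirror quantities of $N_1,N_2$. Add each of (\ref{s1}) and (\ref{s2}) to its mirror version, and use (\ref{gammalower}). We find that both $N_1+N_1'$ and $N_2+N_2'$ are at most $N/5+O(N/\ell)+\mathcal E$. Now (\ref{s0}) and its mirror version give $N\le2N/5+O(N/\ell)+\mathcal E$, as required.
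\end{proof}

\begin{corollary}\label{stability}
There is an absolute constant $C_0\ge20$ such that, with $\kappa=\ell^{-C_0}$, every recovering pair with narrow and wide windows satisfies
\[
2\kappa\Big(N+\sum_i\xi_i^2\Big)\le\Delta+\eta
\]
for all choices of the laws of $X$ and $Y$.
\end{corollary}

\begin{proof}
Describing $X_i\vee c_i$ with the distribution $s_i/\lambda_i$, and then listing the stray entries, shows that the narrow part of $X$ has entropy at most $\sum_{i\text{ narrow}}\E\log(\lambda_i/s_i(X_i))+2\ell N_X+\eta$. The mirror bound holds for $Y$. Take $X,Y$ independent and condition on their narrow parts. This leaves a recovering pair on the wide coordinates, whose deficit is on average at most $\Delta+2\ell N+2\eta$. By Propositions \ref{wide} and \ref{stray},
\[
n_0\le K(\Delta+N+\eta)\le K(\Delta+\sqrt{n_0\Delta}+\eta).
\]
Hence $n_0$, and then $N$, is at most $K(\Delta+\eta)$. Finally, $\sum_i\xi_i^2\le n_0+O(\Delta+N)$ by Lemma \ref{estimates}(ii).
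\end{proof}

\subsection*{Choosing the windows}

The \textit{boosted} weights $\hat s,\hat t$ of a narrow window are obtained by multiplying $s(x)$ for $x<c$, and $t(y)$ for $y>c$, by $e^\kappa$. For a wide window, $\hat s=s$ and $\hat t=t$. The \textit{price} of a window of width $\Lambda'\in\{3,\Lambda\}$ is $\Lambda'^2e^{-\kappa\xi^2}$.

\begin{lemma}\label{choose}
Let $m\ge\kappa^{-4}$, and let $P,Q$ be distributions on $[m]$. Suppose that $\alpha=1/\max P$ and $\beta=1/\max Q$ satisfy $\alpha\beta\ge\sigma(m)$. Then there is a narrow or wide window, with $\xi=0$ or $\xi\ge\kappa$, such that
\[
\frac{\E_P\hat s\cdot\E_Q\hat t}{\text{price}}\ge\frac1{\sigma(m)}.
\]
The inequality is strict unless, for some $c\in[m]$, $P$ is supported on $[c,m]$ and $Q$ on $[1,c]$.
\end{lemma}

\begin{proof}
Put $z_0=(m+1+\beta-\alpha)/2$ and $d=(\alpha+\beta-m-1)/2$, and let $\xi$ be the distance from $z_0$ to a nearest integer $c$. As $m/4\le\alpha,\beta\le m$, we have $m/8\le z_0\le7m/8+1$, so the windows below fit inside the chain. We have
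\[
\alpha\beta=\Big(\frac{m+1}2+d\Big)^2-\Big(z_0-\frac{m+1}2\Big)^2\le\sigma(m)+\xi+d(m+1+d),
\]
since for even $m$ the second square is at least $(1/2-\xi)^2\ge1/4-\xi$. It follows that
\begin{equation}\label{d}
d\ge-\frac{2\xi}m\qquad\text{and}\qquad\frac{\alpha\beta}{\sigma(m)}\le1+\frac{4\xi}{m^2}+\frac{8d_+}m.
\end{equation}
Also, for every $z\in[1,m]$,
\begin{equation}\label{cumulative}
\E_P\chi_z\ge1-\frac{m-z}\alpha,\qquad\E_Q\psi_z\ge1-\frac{z-1}\beta.
\end{equation}

If $\xi\ge\kappa$, take the narrow or wide window with centre $z_0$, and let $\Lambda'$ be its width. By (\ref{cumulative}), both $\alpha\E_P\hat s$ and $\beta\E_Q\hat t$ are at least $\Lambda'+d$. By (\ref{d}), we have $(1+d/\Lambda')^2(1+\kappa^3)>\alpha\beta/\sigma(m)$, as required.

If $\xi<\kappa$, take the narrow window with centre $c$, whose price is $9$. By symmetry we may assume that $c=z_0+\xi$. Then (\ref{cumulative}) gives $\alpha P([1,c-1])\ge d+\xi\ge\xi/2$, and
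\[
\alpha\beta\,\E_P\hat s\,\E_Q\hat t\ge(3+d+\xi+\kappa\xi/2)(3+d-\xi)\ge9+6d+\kappa\xi/3.
\]
By (\ref{d}), this exceeds $9\alpha\beta/\sigma(m)$ unless $\xi=d=0$. In that case $\alpha\beta=\sigma(m)$, and it remains to note that $\E_P\hat s\ge3/\alpha+\kappa P([1,c-1])$ and $\E_Q\hat t\ge3/\beta+\kappa Q([c+1,m])$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\ell\ge C$, let $\ell^C\le m_i\le e^\ell$ for all $i$, and let $(\A,\B)$ be a recovering pair in $[m_1]\times\dots\times[m_n]$. Then
\[
|\A||\B|\le\exp(ne^{-\ell})\prod_{i=1}^n\sigma(m_i).
\]
If also $n\le e^{\ell/2}$, then $|\A||\B|\le\prod_i\sigma(m_i)$, and equality is possible only for a sandglass.
\end{theorem}

\begin{proof}
Take $C\ge4C_0$ large. Initially give coordinate $i$ the weights $\hat s_i=\hat t_i=1$ and the price $\sigma(m_i)$. The \textit{value} of the pair is $\hat s(\A)\hat t(\B)$ divided by the product of the prices.

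Treat the coordinates one at a time. At coordinate $i$, let $P,Q$ be the laws of $X_i,Y_i$ when $X,Y$ are chosen with probabilities proportional to their current weights. If $\max P\cdot\max Q>1/\sigma(m_i)$, restrict each family to its most likely value in this coordinate, and delete the coordinate. This leaves a recovering pair of larger value. Otherwise give the coordinate the boosted weights and the price from Lemma \ref{choose}. This does not decrease the value.

Let $v$ be the final value, and choose $X,Y$ with probabilities proportional to their final weights. By the equality case of (\ref{gibbs}) and Corollary \ref{stability},
\begin{equation}\label{final}
\log v=-\Delta+\kappa\Big(N+\sum_i\xi_i^2\Big)\le\eta-\kappa\Big(N+\sum_i\xi_i^2\Big).
\end{equation}
This proves the first assertion.

Now let $n\le e^{\ell/2}$. We claim that $v\le1$. If not, then (\ref{final}) gives $N+\sum_i\xi_i^2<\eta/\kappa<\kappa^2$. So each of the $n'$ remaining coordinates has a narrow window with an integer centre. Discard the elements of weight zero. The elements with no stray entry then have weight $1$. They lie in $\prod_i\{c_i,c_i+1,c_i+2\}$ for $\A$, and in $\prod_i\{c_i-2,c_i-1,c_i\}$ for $\B$, and they carry at least a proportion $1-\kappa^2$ of the weight of each family. As $v>1$, some element has a stray entry, say $Y_i>c_i$. Then no two members of $\A$ differ only by having $c_i$ and $c_i+1$ in coordinate $i$. So at most $\frac23\cdot3^{n'}$ members of $\A$ have no stray entry. This gives $v\le\frac23(1-\kappa^2)^{-2}<1$, a contradiction.

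Hence $|\A||\B|\le\prod_i\sigma(m_i)$. If the pair is not contained in a sandglass, then $X_i<Y_i$ for some $X\in\A$, $Y\in\B$ and $i$. Treating this coordinate first increases the value strictly, so the inequality is strict. It is also strict for a pair properly contained in a sandglass.
\end{proof}

The statements in the Introduction follow by taking $\ell=\max\{C,2\log(m_1+\dots+m_n)\}$ in general, and $\ell=m^{1/C}$ for $[m]^n$.

\section{Remarks}

\paragraph{Cancellative pairs}
Tolhuizen's construction \cite{Tol} can be adapted to show that Theorem \ref{main} needs the recovering property. Let $m=2k$, and choose $j$ with $\binom njk^{n-j}2^{-j}\ge(k+\frac12)^n/(n+1)$. A random choice gives vectors $v_1,\dots,v_n\in\mathbb F_2^{j+1}$ such that at least half of the $j$-subsets of $[n]$ index linearly independent vectors. Consider the $X\in\{k,\dots,2k\}^n$ for which $A(X)=\{i:X_i=k\}$ is such a subset. Let $\A$ consist of those giving the most common value of $\sum_{i\in A(X)}v_i$, and let $\B$ be the mirror image of $\A$.

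If $X\vee Y=X'\vee Y$, then $X$ and $X'$ differ exactly on $A(X)\triangle A(X')$. The vectors indexed by this set sum to zero, and the set lies inside the independent set $\{i:Y_i=k+1\}$. So it is empty. By symmetry the pair is cancellative, and
\[
|\A||\B|\ge\frac{(\sigma(m)+1/4)^n}{16(n+1)^2}.
\]
This exceeds $\sigma(m)^n$ as soon as $n$ is a large multiple of $m^2\log m$, which is well inside the range of the theorem.

\paragraph{One recovering condition is enough}
Proposition \ref{wide} uses only the first implication in (\ref{rec}). So Theorem \ref{main} holds for every cancellative pair in which $X\vee Y$ determines $X$.

\paragraph{The remaining cases}
The upper bound on $n$ comes only from the term $\eta$ in (\ref{sparse}), that is, from the cost of naming the positions of very rare stray entries. Removing $\eta$ from Corollary \ref{stability} would give the conjecture in $[m]^n$ for all large $m$ and all $n$. Simonyi's case $m=2$ seems to need a new idea. Our argument plays a small gain from the recovering property against the small gap between $\sigma(m)$ and $(m+1)^2/4$, and for $m=2$ this gap is a factor of $9/8$ in each coordinate.

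\section*{Appendix}

Here we prove Lemma \ref{estimates}. We use the standard bounds $D(x\|y)\ge2(x-y)^2$ and, for $x\le y$, $D(x\|y)\ge(y-x)^2/(2y)$. The \textit{past} means the history before coordinate $i$. For narrow $i$ put $d=|\theta-c|$, so that $d\le\xi+3\sqrt G$ by (\ref{pinsker}).

\begin{proof}[Proof of (i)]
Let $\gamma=10d+ob\,\mathbf 1[c-\frac1{10}<\theta<c]$. We claim that
\[
\PP(Y_i<c\mid X,\HH_0)\le\E(\gamma\mid X,\HH_0)\qquad\text{when }X_i\le c.
\]
If $d\ge1/10$, then $\gamma\ge1$. Otherwise, given $X$ and the past, the coordinate is closed with probability $1-\chi_\theta(X_i)\le d$. If it is open, then $Y_i<c$ requires $\theta<c$, and then has probability $b$ given $(X,\HH)$. This proves the claim. So the probability in (i) is at most $\E(\mathbf 1_F\gamma)\le\varepsilon\PP(F)+\E\gamma^2/\varepsilon$.

Suppose that the coordinate is open and $c-\frac1{10}<\theta<c$, so that $u=d$ and $w>9/10$. By (\ref{R}), we have $R\ge(b-d)^2$ if $a\ge1/2$, and $R\ge b/4$ if $a<1/2$. In both cases $b^2\le2d^2+4R$. Hence $\E\gamma^2=O(\delta_i^2+\xi_i^2)$.
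\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $36G<\xi^2$. Then $\xi/2\le d\le3\xi/2$ and $\pi\ge1/4$. Let $f=\PP(X_i<c\mid\HH)+\PP(Y_i>c\mid\HH)$. We claim that $d^2\le16R+2df$ if the coordinate is open. By symmetry assume $\theta<c$, so that $u=d$ and $1-a\le f$. The claim is clear if $1-a\ge d/2$. Otherwise $a\ge1/2$ and $D(a\|w)=D(1-a\|d)\ge d/8$. If $b\ge d/2$, this gives $R\ge d^2/16$. If $b<d/2$, then $R\ge aD(b\|d)\ge d/16$. This proves the claim.

It follows that $\xi^2/16\le\pi d^2\le\E(16R+3\xi f\mid\text{past})$ whenever $36G<\xi^2$. Taking expectations, we get $\xi^2=O(\delta_i^2+\xi_0\E f)$. Now sum over the narrow coordinates.
\end{proof}

\begin{proof}[Proof of (iii)]
The first two terms are bounded by (\ref{pinsker}), so the coordinate is good with probability at least $1-K\delta_i$. Whether it is good is determined by the past. Suppose that it is. Then $s(k+1)=1$ and $P^\circ(k+1)=uP(k+1)$. Comparing the vectors (\ref{vectors}) gives $u|P(k+1)-1/\Lambda|\le2\sqrt G$. Hence
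\[
\big|\E(o(a-w)\mid\text{past})\big|=w\,|P(k+1)-\pi|\le K\sqrt G.
\]
If the coordinate is open and $a>w$, then (\ref{R}) gives $R\ge u(a-w)^2$ when $b\ge u/2$, and $R\ge wu^2/2$ when $b<u/2$. So $o(a-w)_+\le K\sqrt R$. Since $|x|=2x_+-x$ and $|w-p|=|\theta-z|$, we conclude that $\E\,o|a-p|\le K\delta_i$. The bound for $b$ is the mirror statement.
\end{proof}

\end{document}
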